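\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{NON-ABELIAN STOKES THEOREM AND EXACT MONOPOLE DOMINANCE IN LATTICE YANG-MILLS THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To decide whether the monopole dominance suggested by the non-Abelian Stokes theorem holds for expectation values, we compare the static quark potential with its monopole part in four-dimensional $SU(N)$ lattice gauge theory with the Wilson action. We prove that, at every coupling, their difference stays bounded at large distance, uniformly in the volume and the temperature. The photon part of the potential is bounded as well. Hence the monopoles carry exactly the full string tension, and they signal deconfinement at exactly the same couplings as the Polyakov loop. The result holds without gauge fixing, where it had been observed numerically, and in a block version of the maximal Abelian (MA) gauge with any finite gauge parameter. Neither confinement nor a mass gap is assumed.
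\end{abstract}

\section{Introduction}

The subject of this paper is monopole dominance, the statement that the magnetic monopoles of the Abelian projection \cite{tH} reproduce the string tension of Yang-Mills theory. It was found in simulations in the maximal Abelian (MA) gauge \cite{KLSW,mono}, a few years after Abelian dominance \cite{SY}. Kondo \cite{K00} explained why it can be expected. By the non-Abelian Stokes theorem (NAST) \cite{DP,KT}, the Wilson loop is an average, over gauge transformations, of an Abelian phase which couples to the monopole current. This is an operator statement, and Ref.~\cite{K00} presents dominance in expectation values as its plausible consequence. On the lattice the monopole phase is one factor of the Abelian loop. The other factor is non-local, and it must be shown that dropping it does not change an exponentially small average.

Without gauge fixing, Abelian dominance was derived from the character expansion, under assumptions on loops in higher representations, by Ogilvie \cite{Og} and by Faber, Greensite and Olejn\'{\i}k \cite{FGO}. Their method uses the fact that the Abelian loop involves only the links on the contour, so it does not apply to the monopole part. Analytic arguments for monopole dominance work within a reformulation of the continuum theory \cite{K98} or at the operator level \cite{op}. Suzuki et al.\ \cite{S95} split the Abelian Polyakov loop into monopole and photon parts. Simulations without gauge fixing later showed that the monopole part gives the full string tension within errors, for $SU(2)$ \cite{S08} and, with a projection different from ours, for $SU(3)$ \cite{S22}. We know of no proof of this ``perfect monopole dominance''; see also the recent assessment in Ref.~\cite{K26}.

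We prove it here for all $N$ and all couplings, in the stronger form that the two potentials differ by a bounded amount. Section 2 states the theorem and Section 3 describes the gauge fixing. The proof has three parts. A local insertion can increase the norm of the transfer operator of a quark pair only by a constant factor per site (Section 4). The photon factor near the quarks can be undone at bounded cost (Section 5). Far from the quarks it contributes only at second order in the Coulomb field, which is square summable (Section 6).

\section{A lattice version of the NAST and monopole dominance}

Let $G=SU(N)$, let $H$ be its diagonal subgroup, and let $\Lambda=(\mathbb Z_L)^3$ with the maximum distance $|\cdot|$. The lattice is $\Lambda\times\mathbb Z_\tau$ with $\tau\ge2$ even. A spatial link $l=(z,z')$, $z'=z+e_i$, carries $U_l(t)\in G$. The temporal link starting at $(z,t)$ carries $g_z(t)\in G$. Every plaquette has the weight
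\begin{equation}
 w(U)=\exp\left[\frac{\beta}{N}\,\mathrm{Re}\,\tr U\right],\qquad \beta>0 ,
\end{equation}
and $Z$ is the partition function. Haar measures are normalized, and null sets are ignored throughout.

A static quark pair at $x,y\in\Lambda$ is described by the Wilson loop made of two lines winding around the time direction,
\begin{equation}
 W=\tr P_x\ \overline{\tr P_y},\qquad P_x=g_x(0)\cdots g_x(\tau-1).
\end{equation}
Inserting $1=N\int d\xi\,\xi|1\rangle\langle1|\xi^\dagger$ at each time gives the discrete coherent-state formula behind the NAST \cite{KT},
\begin{equation}
 \tr P_x=N^\tau\int\prod_t d\xi_t\ \prod_t\big(\xi_t^\dagger g_x(t)\xi_{t+1}\big)_{11}.
 \label{nast}
\end{equation}

The Abelian part of a link is given by any measurable map $u:G\to H$ with
\begin{equation}
 u(sUs')=s\,u(U)\,s',\quad u(U^\dagger)=u(U)^\dagger,\quad u(v^\dagger Uv)=v^\dagger u(U)v
 \label{u}
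\end{equation}
for $s,s'\in H$ and $v$ in the normalizer of $H$. The usual choice,
$u_{jj}=\exp i[\arg U_{jj}-\frac1N\arg\prod_kU_{kk}]$, has these properties. Write $u=e^{i\theta}$ with $\theta=\mathrm{diag}(\theta^1,\dots,\theta^N)$ traceless. Following DeGrand and Toussaint \cite{DT}, decompose on each plaquette
\begin{equation}
 d\theta=f+2\pi n ,
\end{equation}
where $n$ is integer, diagonal and traceless, and is chosen to minimize $\tr f^2$. The monopole current is $k={}^*dn$. The field strength $f$ is a function $f(h)$ of the Abelian plaquette $h\in H$. It is covariant under permutations of the diagonal entries, and $f(h^{-1})=-f(h)$. Minimality gives $|f^i-f^j|\le2\pi$, and therefore
\begin{equation}
 \sum_jf^j=0,\qquad |f^j|\le2\pi,\qquad \frac1N\sum_j(f^j)^2\le\pi^2 .
 \label{f}
\end{equation}

Let $\Delta\ge0$ be the lattice Laplacian and $E=d\Delta^{-1}(\delta_x-\delta_y)$ the Coulomb field on $\Lambda$. Orient the temporal plaquette $(l,t)$ as $U_l(t)g_{z'}(t)U_l(t+1)^\dagger g_z(t)^\dagger$. Summation by parts factorizes the Abelian loop:
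\begin{gather}
 W_{\rm A}:=\prod_t u(g_x(t))_{11}\,\overline{u(g_y(t))_{11}}=W_{\rm ph}\,W_{\rm mon},\\
 W_{\rm ph}=\exp\Big[i\sum_{l,t}E_lf^1_{l,t}\Big],\qquad
 W_{\rm mon}=\exp\Big[2\pi i\sum_{l,t}E_ln^1_{l,t}\Big].
\end{gather}
For $SU(2)$ these are the photon and monopole operators defined in Refs.~\cite{S95,S08}.

On a torus one may also include a zero mode. Let $S$ be the integer two-form of the sheet swept out by a shortest path from $y$ to $x$. Its Hodge decomposition is $S=E+S_0+\delta\Delta^{-1}dS$, where $S_0$ is constant and $|S_0|\le1/(2L^2)$. Since $(S,n^1)$ is an integer, replacing $E$ by $E+S_0$ gives
\begin{equation}
 W_{\rm mon}=\exp\left[-2\pi i\,(\Delta^{-1}{}^*dS,\,k^1)\right].
\end{equation}
This depends on the monopole current alone, and it is the lattice form of the monopole phase in Ref.~\cite{K00}. Everything below holds for both choices of $E$.

\medskip
{\bf Theorem:} {\it Let $N\ge2$ and $\beta>0$. Let $\langle\cdot\rangle$ be the expectation value without gauge fixing, or in the block MA gauge of Section 3 with any block size $b$ and any gauge parameter $0\le\lambda<\infty$. There are constants $C$ and $L_0$, depending only on $N,\beta,u,b,\lambda$, with the following property. For all $L$, all even $\tau$ and all $x,y$ with $|x-y|\ge L_0$,
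\begin{equation}
 0<C^{-\tau}\langle W\rangle\le\langle W_{\rm mon}\rangle\le C^{\tau}\langle W\rangle .
 \label{main}
\end{equation}
The same holds with $W_{\rm A}$ in place of $W_{\rm mon}$, while $C^{-\tau}\le\langle W_{\rm ph}\rangle\le1$.}
\medskip

Define the potential $V=-\tau^{-1}\log\langle W\rangle$, and similarly its parts. The theorem says that
\begin{equation}
 |V_{\rm mon}-V|\le\log C,\qquad |V_{\rm A}-V|\le\log C,\qquad 0\le V_{\rm ph}\le\log C .
\end{equation}
Define string tensions as the lower (or upper) limit of the potential divided by $|x-y|$, along any sequence of lattices with $|x-y|\to\infty$. Then
\begin{equation}
 \sigma_{\rm mon}=\sigma_{\rm A}=\sigma,\qquad \sigma_{\rm ph}=0 .
\end{equation}
This covers both zero temperature ($\tau\to\infty$) and fixed $\tau$. At fixed $\tau$, (\ref{main}) also shows that the monopole Polyakov loops have long-range order if and only if the non-Abelian ones do.

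From now on $C$ denotes constants which depend only on $N,\beta,u,b,\lambda$ and may change from line to line. Any further dependence is shown by a subscript. The only properties of $E$ needed in the estimates are
\begin{equation}
 |E_l|\le\frac25,\qquad \epsilon_l:=2\pi|E_l|\le\frac{C}{(1+\mathrm{dist}(l,\{x,y\}))^2}.
 \label{E}
\end{equation}
The second is the standard bound $|\nabla\mathcal G(z)|\le C(1+|z|)^{-2}$ on the Green function of $\Lambda$, which is uniform in $L$. For the first, note that $x\mapsto\mathcal G(z'-x)-\mathcal G(z-x)$ is harmonic away from the ends $z,z'$ of $l$. By the maximum principle its modulus is at most $\mathcal G(0)-\mathcal G(e_1)<1/6$. Thus $|E_l|\le1/3+1/(2L^2)$.

\section{The block MA gauge}

Divide each time slice into cubes $B$ of side $b$, where $b$ divides $L$. We write $l\subset B$ if both ends of $l$ lie in $B$, and $U^\xi_l=\xi_z^\dagger U_l\xi_{z'}$. For every block at every time we insert the factor
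\begin{equation}
 \gamma_B(U)=\frac{e^{\lambda\mathcal R_B(U)}}{\int d\xi\,e^{\lambda\mathcal R_B(U^\xi)}},\qquad
 \mathcal R_B(U)=\sum_{l\subset B}\sum_j|(U_l)_{jj}|^2 .
\end{equation}
This is the soft gauge fixing of Ref.~\cite{ZPJ}, applied to the MA functional as in Ref.~\cite{Og}, and restricted to blocks. Taking $b=1$ means no gauge fixing.

We have $C^{-1}\le\gamma_B\le C$. The average of $\gamma_B$ over gauge transformations in $B$ is one, so $Z$ and $\langle W\rangle$ are unchanged. Also, $\gamma_B$ is invariant when all links in $B$ are conjugated by one element of the normalizer of $H$.

For a temporal plaquette $p=(l,t)$, put $\epsilon_p=\epsilon_l$ and
\begin{equation}
 \varphi_p=e^{-iE_lf^1_p}-1,\qquad |\varphi_p|\le\epsilon_p ,
\end{equation}
so that $W_{\rm mon}=W_{\rm A}\prod_p(1+\varphi_p)$. The {\it blocks of $p$} are the two or four blocks which contain its corners.

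\medskip
{\bf Lemma 1:} {\it Let $\bar\varphi_p$ be the average of $\varphi_p\prod_B\gamma_B$ over all gauge transformations in the blocks of $p$, where the product runs over these blocks. Then $|\bar\varphi_p|\le\epsilon_p^2/2$.}

{\it Proof.} Replace every $\xi_z$ by $\xi_zv$, with $v$ in the normalizer of $H$. This preserves the measure and the $\gamma_B$, and permutes the $f^j_p$. So the average of $f^j_p\prod_B\gamma_B$ is independent of $j$, and it vanishes because $\sum_jf^j_p=0$. Now use $|e^{-is}-1+is|\le s^2/2$ and the fact that $\prod_B\gamma_B$ has average one. $\Box$
\medskip

The gain of one power is essential, since $\sum_l\epsilon_l^2$ is bounded and $\sum_l\epsilon_l$ is not.

\section{Transfer operator and local insertions}

Let $U,U'$ be the spatial links of two successive slices and $g$ the temporal links between them. Put $\Omega_l=U_lg_{z'}U_l'^\dagger g_z^\dagger$. Let $\mathcal V(U)$ be the product of the spatial plaquette weights, and $\Gamma(U)=\prod_B\gamma_B(U)$. For a bounded function $\Phi(U,g,U')$, define the transfer operator \cite{TM} with insertion $\Phi$ on $L^2(dU)$ by
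\begin{equation}
 T[\Phi]=\mathcal V^{1/2}K[\Phi]\,\mathcal V^{1/2},\qquad
 K[\Phi](U,U')=\int dg\ \Phi\prod_lw(\Omega_l).
\end{equation}
We use the Schatten norm $\|T\|=[\Tr(T^\dagger T)^{\tau/2}]^{1/\tau}$. It is at most the Hilbert-Schmidt norm, it is multiplicative on tensor products, and it does not increase under multiplication by contractions. It obeys H\"older's inequality $|\Tr T_1\cdots T_\tau|\le\prod_t\|T_t\|$.

Within one time step we write $\varphi_l$ for $\varphi_p$. Set
\begin{gather}
 J=N^2(g_x)_{11}\overline{(g_y)_{11}},\qquad j=u(g_x)_{11}\overline{u(g_y)_{11}},\\
 \nu=\|T[J]\|,\qquad
 \nu_{\rm mon}=\Big\|\Gamma^{1/2}\,T\Big[j\prod_l(1+\varphi_l)\Big]\Gamma^{1/2}\Big\| .
\end{gather}
The substitution $(U,g,U')\to(U',g^\dagger,U)$ preserves $w(\Omega_l)$ and complex conjugates $J$, $j$ and $\varphi_l$. So both operators are self-adjoint. As $\tau$ is even, (\ref{nast}) and gauge invariance give
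\begin{equation}
 Z\langle W\rangle=\nu^\tau,\qquad Z\langle W_{\rm mon}\rangle=\nu_{\rm mon}^\tau .
 \label{norms}
\end{equation}
We must prove that $0<C^{-1}\nu\le\nu_{\rm mon}\le C\nu$.

Let $\mathcal L$ be a set of spatial links. To {\it contract} a kernel $K$ with $a,a'\in L^2(G^{\mathcal L})$ means to multiply it by $a(U_{\mathcal L})a'(U'_{\mathcal L})$ and integrate over $U_{\mathcal L},U'_{\mathcal L}$. The result is a kernel $K_{a,a'}$ on the remaining links.

\medskip
{\bf Lemma 2:} {\it For every bounded kernel $A(U_{\mathcal L},U'_{\mathcal L})$,
\begin{equation}
 \|\mathcal V^{1/2}(A\otimes K_{a,a'})\mathcal V^{1/2}\|\le
 C^{|\mathcal L|}\|A\|_\infty\|a\|_2\|a'\|_2\,\|\mathcal V^{1/2}K\mathcal V^{1/2}\| ,
\end{equation}
where $\|A\|_\infty=\sup|A|$. The same holds with $\mathcal V\Gamma$ in place of $\mathcal V$.}

{\it Proof.} The factors of $\mathcal V$ or $\mathcal V\Gamma$ which involve $\mathcal L$ have a product between $C^{-|\mathcal L|}$ and $C^{|\mathcal L|}$, so we may drop them on both sides. The other factors commute with the contraction. Contraction increases the norm by at most the factor $\|a\|_2\|a'\|_2$, and $\|A\|\le\|A\|_\infty$. $\Box$
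\medskip

Let $Y\subset\Lambda$ contain $x$ and $y$. For a connected component $Y'$ of $Y$, put $q(Y')=1_{x\in Y'}-1_{y\in Y'}$. We call $\Phi$ an {\it insertion on $Y$} if two conditions hold:
\begin{itemize}
\item It depends only on $g_z$ with $z\in Y$ and on $U_l,U'_l$ with $l\subset Y$.
\item It has {\it charge} $q(Y')$ on every component $Y'$. That is, multiplying all $g_z$, $z\in Y'$, by a center element $\zeta$ multiplies $\Phi$ by $\zeta^{q(Y')}$.
\end{itemize}
Both $J$ and $j$ are insertions. The factors $w(\Omega_l)$, $\varphi_l$, $\bar\varphi_l$ and $\gamma_B$ carry no charge.

\medskip
{\bf Lemma 3:} {\it Every insertion on $Y$ satisfies $\|T[\Phi]\|\le C^{|Y|}\|\Phi\|_\infty\,\nu$.}
\medskip

The bound is relative to $\nu$, which may be exponentially small in $|x-y|$ compared with $\|T[1]\|$. Taking $Y=\Lambda$ and $\Phi=1$ shows that $\nu>0$.

{\it Proof.} Let $M(Y)<\infty$ be the supremum of $\|T[\Phi]\|$ over insertions on $Y$ with $|\Phi|\le1$. Let $Y^+$ be the set of sites within distance one of $Y$, and $\mathcal L$ the set of links $l\subset Y^+$. Every link touching $Y$ is in $\mathcal L$. Every site of $Y^+$ is a corner of a unit cube contained in $Y^+$.

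{\it Step 1: one link.} Expand $w=\sum_Rd_Rw_R\chi_R$ in irreducible characters. Suppose that $R$ occurs in a tensor product of at most $m$ fundamental or antifundamental representations. All terms of the Taylor series of $w$ have non-negative character coefficients, so $d_Rw_R\ge C^{-m}/m!$.

Let $\psi$ be a monomial of degree at most $m$ in the entries of a group element and their conjugates. Let $\psi=\sum_R\psi_R$ be its Peter-Weyl decomposition. For $c\in G$, put $a_R(U)=w_R^{-1}d_R\chi_R(cU^\dagger)$. Schur orthogonality gives
\begin{equation}
 \sum_R\int dU_l\,dU'_l\ a_R(U_l)\,\psi_R(U'_l)\,w(\Omega_l)=\psi(g_z^\dagger c\,g_{z'}).
 \label{link}
\end{equation}
Here $\|\psi_R\|_2\le1$, and $\sum_Rd_R^2$ is at most the number $C^m$ of monomials. Hence
\begin{equation}
 \sum_R\|a_R\|_2\|\psi_R\|_2\le C^m\,m!\ .
 \label{cost}
\end{equation}

{\it Step 2: bilinears.} From now on $c$ is the cyclic shift matrix, multiplied by a phase so that $\det c=1$. The homomorphism $s\mapsto csc^{-1}s^{-1}$ of $H$ has finite kernel, so it is onto. Choose $s$ such that $D=csc^{-1}s^{-1}$ has distinct eigenvalues. The unitary matrix $\Theta_{jk}=\delta_{jk}+(i-1)/N$ commutes with $c$ and has no zero entry. Hence only scalars commute with both $D$ and $D'=\Theta D\Theta^\dagger$, and these two matrices generate the full matrix algebra.

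Put $c_1=c$, $c_2=s$, $c_3=\Theta s\Theta^\dagger$, and define $\omega_l=g_z^\dagger c_i\,g_{z'}$ for a link in direction $i$. The products of the $\omega_l$ around the $12$ and $13$ plaquettes based at $z$ are $g_z^\dagger Dg_z$ and $g_z^\dagger D'g_z$. So for every matrix $e$, the matrix $g_z^\dagger e\,g_z$ is a polynomial in these $\omega_l,\omega_l^\dagger$. Transport along edges gives the same conclusion at each corner of the unit cube based at $z$. For a link, $g_z^\dagger e\,g_{z'}=(g_z^\dagger ec_i^{-1}g_z)\omega_l$.

Call $\overline{(g_z)_{jk}}(g_{z'})_{j'k'}$ a {\it bilinear} if $z,z'\in Y^+$ are equal or adjacent. Taking matrix units for $e$, we see that each bilinear is a polynomial in the entries of $\omega_l,\overline{\omega_l}$, with $l\in\mathcal L$ at bounded distance from $z$. Only finitely many cases occur, so the degrees and coefficients are bounded by $C$.

{\it Step 3: monomials.} Let $\Psi$ be a monomial in the entries of $g_z,\overline{g_z}$, $z\in Y^+$. Suppose that it has degree $n_z$ at $z$ and charge zero on each component of $Y^+$. In the identity
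\begin{equation}
 1=\sum_{j,k}\Big[\overline{(g_z)_{j1}}(g_{z'})_{k1}\Big]\,(g_z)_{j1}\overline{(g_{z'})_{k1}}
\end{equation}
the bracket is a bilinear, and the remaining factor moves one unit of charge from $z'$ to $z$. Using it at most $N-1$ times on each link of a spanning forest of $Y^+$, we make the charge left at each site a multiple of $N$. We then multiply by powers of $\det g_z=1$ or its conjugate, until each site has equally many factors $g_z$ and $\overline{g_z}$. These factors pair up into bilinears.

By Step 2, $\Psi$ is now a linear combination of products $\prod_{l\in\mathcal L}\psi_l(\omega_l)$ of monomials. The absolute sum of the coefficients is at most $C^{|Y|+\sum n_z}$. The degree of $\psi_l$ is at most $C(1+\sum_zn_z)$, where this sum is restricted to sites at bounded distance from $l$. The multinomial inequality $(m_1+\dots+m_k)!\le k^{\sum m_i}\prod_im_i!$ then gives
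\begin{equation}
 \prod_l(\deg\psi_l)!\le C^{|Y|+\sum n_z}\prod_z(n_z!)^{C_0}
 \label{deg}
\end{equation}
with a constant $C_0\ge1$.

Now let $\mu$ be a monomial in $g_z,\overline{g_z}$, $z\in Y^+\setminus Y$, with degrees $n_z$ and charge $q(Y')$ on each component $Y'$ of $Y^+$. For $|A(U_{\mathcal L},U'_{\mathcal L})|\le1$, define
\begin{equation}
 T_{A,\mu}=T\Big[A\,\mu\prod_{l\in\mathcal L}w(\Omega_l)^{-1}\Big].
\end{equation}
Take $\Psi=\mu\,\overline{(g_x)_{11}}(g_y)_{11}$. By (\ref{link}), a linear combination of contractions of $K[J]$ replaces $\prod_{l\in\mathcal L}w(\Omega_l)$ by $\Psi$. No other link touches $x$ or $y$, and $\int dg_xdg_y\,J\Psi=\mu$. Lemma 2, (\ref{cost}) and (\ref{deg}) therefore give the first of the bounds
\begin{equation}
 \|T_{A,\mu}\|\le C^{|Y|+\sum n_z}\prod_z(n_z!)^{C_0}\,\nu,\qquad
 \|T_{A,\mu}\|\le C^{|Y|}M(Y^+).
 \label{two}
\end{equation}
The second follows from the definition of $M$.

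{\it Step 4: interpolation.} Let $\Phi$ be an insertion on $Y$ with $|\Phi|\le1$. Expand every $w(\Omega_l)$, $l\in\mathcal L$, in its Taylor series. The term of order $m_l$ is a combination of monomials in matrix entries, with coefficients of absolute sum at most $C^{m_l}/m_l!$. Integrate over $g_z$ for $z\in Y$. Each term becomes an operator $T_{A,\mu}$ with $|A|\le1$ and $n_z=\sum_{l\ni z}m_l$. By center covariance, $A=0$ unless $\mu$ has the required charges. Moreover,
\[
 \sum_zn_z\le2\sum_lm_l,\qquad \prod_zn_z!\le36^{\sum m_l}\prod_l(m_l!)^2 .
\]

Put $\alpha=1/(4C_0)$. Multiply the first bound in (\ref{two}), raised to the power $\alpha$, by the second, raised to the power $1-\alpha$. The series is then dominated by $\prod_l\sum_mC^m/\sqrt{m!}\le C^{|Y|}$, and we obtain
\begin{equation}
 M(Y)\le C^{|Y|}\,\nu^{\alpha}\,M(Y^+)^{1-\alpha}.
\end{equation}
We iterate this, as one does with three-ball inequalities for elliptic equations. The $i$-th neighborhood of $Y$ has at most $(2i+1)^3|Y|$ sites, and it equals $\Lambda$ for large $i$. Since $M(\Lambda)$ is finite and its exponent tends to zero,
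\begin{equation}
 M(Y)\le\nu\prod_{i\ge0}C^{(1-\alpha)^i(2i+1)^3|Y|}\le C^{|Y|}\nu .\qquad\Box
\end{equation}

\section{Removal of the photon factor near the quarks}

Fix $r\ge2$ and let $|x-y|>2r+1$. Let $Q_x,Q_y$ be the cubes of sites within distance $r$ of $x$ and $y$. A link contained in one of them is {\it near}, and every other link is {\it far}. Put $\Phi_{\rm far}=\prod_{l\ \rm far}(1+\varphi_l)$. The phases on the near links are not small. The next lemma shows that they cannot suppress the norm by more than a constant.

\medskip
{\bf Lemma 4:} {\it For every $\eta>0$ there is an insertion $\rho$ on $Q_x\cup Q_y$ with $|\rho|\le\eta$ and}
\begin{equation}
 \big\|\Gamma^{1/2}\,T[(J+\rho)\Phi_{\rm far}]\,\Gamma^{1/2}\big\|\le C_{r,\eta}\,\nu_{\rm mon}.
\end{equation}

{\it Proof. Step 1: one link.} Let $a$ be the normalized indicator function of the Hilbert-Schmidt ball of radius $\varepsilon$ in $G$ around the cyclic shift $c$. For $s\in H$, the map $U\mapsto sU(c^{-1}s^{-1}c)$ preserves this ball and the Haar measure. By (\ref{u}) it multiplies $u(U)$ by $sc^{-1}s^{-1}c$, which ranges over all of $H$. So $u(U)$ is uniformly distributed on $H$ under $a(U)dU$, however small $\varepsilon$ is. It follows that, uniformly in all other variables,
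\begin{equation}
 \int dU_l\,a(U_l)\,w(\Omega_l)(1+\varphi_l)
 =\kappa_l\,w(g_z^\dagger c\,g_{z'}U_l'^\dagger)+O(\varepsilon).
\end{equation}
By (\ref{f}), permutation symmetry and (\ref{E}),
\begin{equation}
 \kappa_l=\int_Hdh\,\cos\big(E_lf^1(h)\big)\ge1-\frac{\pi^2E_l^2}{2}>\frac15 .
\end{equation}

Given a polynomial $\psi$ on $G$, integrate next over $U'_l$ against $\kappa_l^{-1}\sum_R\psi_R/w_R$. This contraction turns $w(\Omega_l)(1+\varphi_l)$ into $\psi(\omega_l)+O(\varepsilon)$, with
\begin{equation}
 \omega_l=g_z^\dagger c\,g_{z'}\qquad\mbox{(first type)}.
\end{equation}
Exchanging the roles of $U_l$ and $U'_l$ gives the same result with
\begin{equation}
 \omega_l=g_z\,c\,g_{z'}^\dagger\qquad\mbox{(second type)}.
\end{equation}

{\it Step 2: one cube.} In $Q_x$, put $z_0=x+e_3$. Use the second type on the two links $l_i=(z_0,z_0+e_i)$, $i=1,2$. Use the first type on all other links; these still connect the cube. Call $g$ {\it regular} if only scalars commute with both $\omega_{l_1}c^{-1}$ and $\omega_{l_2}c^{-1}$. This is an open condition on $(\omega_{l_1},\omega_{l_2})$, and the pair $D,D'$ shows that it can be met.

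Suppose that $g_z$ and $m_zg_z$, with $m_z\in G$, give the same $\omega_l$ on all links of the cube. On a link of the first type this means $m_{z'}=c^{-1}m_zc$. A path of such links from $z_0$ to $z_0+e_i$ has one more forward step than backward steps, so $m_{z_0+e_i}=c^{-1}m_{z_0}c$. The equality on $l_i$ then says that $m_{z_0}$ commutes with $\omega_{l_i}c^{-1}$. If $g$ is regular, all the $m_z$ are therefore equal to one center element.

Write $g_\partial$ for the variables on the boundary of the cube and $g_{\rm in}$ for the others. Let $F(g_\partial)$ be continuous, with charge one. Since $u_{11}$ is a non-zero function of charge one, there is a continuous $\phi_1$ on $G$ of charge $-1$ with $\int dg\,\phi_1(g)u(g)_{11}=1$. Choose also a continuous $\phi_2$ on $G^2$, supported on regular pairs and with integral one. The function
\begin{equation}
 F(g_\partial)\,\phi_1(g_x)\,\phi_2(\omega_{l_1},\omega_{l_2})
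 \label{target}
\end{equation}
has charge zero and vanishes unless $g$ is regular. By the preceding paragraph it is a continuous function on the compact image of $g\mapsto(\omega_l)$. By the Stone-Weierstrass theorem it is a uniform limit of finite sums of products $\prod_l\psi_l(\omega_l)$ of polynomials. Multiplying (\ref{target}) by $u(g_x)_{11}$ and integrating over $g_{\rm in}$ returns $F$. So, by Step 1, $F$ is a uniform limit of finite sums of contractions of
\begin{equation}
 \int dg_{\rm in}\ u(g_x)_{11}\prod_{l\subset Q_x}w(\Omega_l)(1+\varphi_l).
 \label{cube}
\end{equation}
All these contractions have charge one.

{\it Step 3: restoring the Wilson kernel.} The function
\begin{equation}
 F_x(U,U',g_\partial)=\int dg_{\rm in}\ N(g_x)_{11}\prod_{l\subset Q_x}w(\Omega_l)
\end{equation}
is continuous and has charge one. By Stone-Weierstrass and an average over the center, it is a uniform limit of finite sums of terms $A(U,U')F(g_\partial)$ with $F$ as in Step 2. Hence it is approximated arbitrarily well by a finite sum $\tilde F_x$ of bounded kernels $A$ times contractions of (\ref{cube}). Construct $F_y$ and $\tilde F_y$ in the same way, with the opposite charge, and put
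\begin{equation}
 \rho=(\tilde F_x\tilde F_y-F_xF_y)\prod_{l\ \rm near}w(\Omega_l)^{-1}.
\end{equation}
For good enough approximations $|\rho|\le\eta$.

No far link touches the interior of either cube. Our operations therefore turn $K[j\prod_l(1+\varphi_l)]$ into $K[(J+\rho)\Phi_{\rm far}]$. Apart from the factors $\kappa_l^{-1}<5$, the finitely many kernels and test functions are independent of $L,\tau,x,y$. Lemma 2 completes the proof. $\Box$

\section{Gauge averaging and proof of the theorem}

We first record a counting estimate. A temporal plaquette is far if its spatial link is far. Call two far plaquettes {\it linked} if they share a block, and call a connected set of them a {\it cluster}. Give a cluster $\{p\}$ the weight $C\epsilon_p^2$, and a larger cluster the weight $\prod_pC\epsilon_p$.

At most $C^m$ clusters of size $m$ contain a given plaquette. Each cluster of size at least two contains a linked pair, for which $2\epsilon_p\epsilon_{p'}\le\epsilon_p^2+\epsilon_{p'}^2$. By (\ref{E}), far links satisfy $\epsilon_l\le C/r^2$ and $\sum_{l\ \rm far}\epsilon_l^2\le C/r$. Summing a geometric series, we find for all large $r$ that
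\begin{equation}
 \sum_{\rm all\ clusters}\mbox{weight}\le\frac{C\tau}{r},\qquad
 \sum_{\rm clusters\ in\ one\ time\ step}\mbox{weight}\le\frac Cr .
 \label{clusters}
\end{equation}
A sum over all sets of plaquettes of the product of their cluster weights is at most the exponential of the corresponding sum in (\ref{clusters}). We take $r>b$, and let $X$ be the union of the blocks which meet $Q_x\cup Q_y$.

\medskip
{\it Upper bound.} In $Z\langle W_{\rm mon}\rangle$, expand
\[
 \prod_{p\ \rm far}(1+\varphi_p)=\sum_I\prod_{p\in I}\varphi_p .
\]
Call $p\in I$ {\it isolated} if none of its blocks lies in $X$ or is shared with another member of $I$. The Wilson measure is gauge invariant, so we may average each term over gauge transformations in the blocks of its isolated plaquettes. This replaces each such $\varphi_p$, together with its factors $\gamma_B$, by $\bar\varphi_p$. Averaging in the blocks outside $X$ which $I$ does not touch removes their factors $\gamma_B$.

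Assign each remaining $\gamma_B$ to one adjacent time step in which $B$ belongs to $X$ or to a member of $I$. The term now has the form $\Tr\prod_tT[\Phi_t]$. If $I_t$ is the part of $I$ in step $t$, then $\Phi_t$ is an insertion on the union of $X$ and the blocks of $I_t$. This set has at most $|X|+C|I_t|$ sites. H\"older's inequality and Lemmas 1 and 3 bound the term by
\begin{equation}
 (C^{|X|}\nu)^\tau\prod_{p\in I\ \rm isolated}C\epsilon_p^2\prod_{{\rm other}\ p\in I}C\epsilon_p .
\end{equation}
These are the cluster weights above, except for one-element clusters touching $X$. There are at most $C_r\tau$ of those. Summing over $I$ gives $\nu_{\rm mon}\le C_r\nu$.

\medskip
{\it Lower bound.} Let $\Gamma_1$ be $\Gamma$ without the factors of the two blocks containing $x$ and $y$. Let $\Pi$ be the orthogonal projection which averages over gauge transformations outside these two blocks. Since $\Pi\Gamma_1\Pi=\Pi$, the operator $\Gamma_1^{1/2}\Pi$ has operator norm one. Hence
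\begin{equation}
 \hat T[\Phi]:=\Pi\,\Gamma_1T[\Phi]\,\Gamma_1\Pi\quad\mbox{satisfies}\quad
 \|\hat T[\Phi]\|\le C\,\|\Gamma^{1/2}T[\Phi]\Gamma^{1/2}\| .
 \label{hat}
\end{equation}
The two projections average $\Phi\,\Gamma_1(U)\Gamma_1(U')$ over independent gauge transformations of the two slices. These do not act on $g_x$ and $g_y$, so $\hat T[J]=T[J]$.

Expand $\Phi_{\rm far}$ over sets $I$ of far links. Because $r>b$, no far link touches the block of $x$ or of $y$. In $\hat T[J\prod_{l\in I}\varphi_l]$ we may therefore apply Lemma 1 to {\it every} one-element cluster, and remove the factors $\gamma_B$ of untouched blocks. What remains between the two projections is an insertion on $\{x,y\}$ and the blocks of $I$. Lemma 3 and (\ref{clusters}) give
\begin{equation}
 \|\hat T[J\Phi_{\rm far}]-T[J]\|\le C(e^{C/r}-1)\,\nu ,
\end{equation}
with constants independent of $r$. Fix $r$ so large that the right side is at most $\nu/4$, and put $L_0=2r+2$.

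For the insertion $\rho$ of Lemma 4 we use the same expansion, treating the clusters which touch $X$ as in the upper bound. This gives $\|\hat T[\rho\Phi_{\rm far}]\|\le C_r\eta\,\nu$. Fix $\eta$ so that $C_r\eta\le1/4$. The triangle inequality, (\ref{hat}) and Lemma 4 now yield
\begin{equation}
 \frac\nu2\le\|\hat T[(J+\rho)\Phi_{\rm far}]\|\le C\,C_{r,\eta}\,\nu_{\rm mon}.
\end{equation}
Both $r$ and $\eta$ depend only on $N,\beta,u,b,\lambda$. With (\ref{norms}), this proves (\ref{main}).

\medskip
{\it Abelian and photon parts.} The estimates used no property of $E$ other than (\ref{E}). Taking $E=0$ proves the statement for $W_{\rm A}$. For $W_{\rm ph}$, replace $E$ by $-E$, set $J=j=1$, and set all charges to zero. Lemma 3 then holds with $\Psi=\mu$ in its proof, and Lemma 4 holds with $\phi_1=1$ and the source factors omitted. In this case $\nu^\tau=Z$, so $\langle W_{\rm ph}\rangle\ge C^{-\tau}$. Finally, $\langle W_{\rm ph}\rangle\le1$ because $W_{\rm ph}$ is a phase. $\Box$

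\section{Discussion}

We end with the limits of the result and the questions that remain.

1. The theorem identifies $\sigma_{\rm mon}$ with $\sigma$, but it does not show that $\sigma>0$ at weak coupling. It holds in every phase and without gauge fixing. Equality of the string tensions is therefore not by itself evidence for a dual superconductor. This extends to monopoles a point made for Abelian and center projection in Refs.~\cite{Og,FGO}.

2. The constant $C$ depends on $b$ and $\lambda$. The MA gauge used in most simulations maximizes the functional over the whole four-dimensional lattice, and it is not covered. Nor have we addressed the off-diagonal gluon mass discussed in Ref.~\cite{K00}.

3. The constant also depends on $\beta$. The equality $\sigma_{\rm mon}=\sigma$ is exact at each lattice spacing, so it persists in any scaling limit of $\sigma$. Our bound gives no information on $V_{\rm mon}-V$ at a fixed physical distance in that limit.

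4. We used loops which wind around the time direction, so that the Coulomb field is static. The corresponding estimate for contractible rectangular loops, with a perimeter factor in place of $C^\tau$, remains to be proved.

\end{document}
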